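\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ga}{\mathsf a}
\newcommand{\gb}{\mathsf b}
\newcommand{\gc}{\mathsf c}
\newcommand{\Dig}{\mathcal D}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator*{\avg}{avg}

\title{Strong mixing at linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic dynamics, complexity, mixing, linear repetitivity, Heisenberg group}
\subjclass[2020]{Primary 37B10; Secondary 37A25, 37B52}

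\begin{document}

\begin{abstract}
A subshift over $\Z$ can be strongly mixing only if its word complexity is superlinear. We show that this cutoff depends on the acting group. The discrete Heisenberg group carries a binary subshift which is linearly repetitive, uniquely ergodic and strongly mixing, so its number of patterns on a ball is at most a constant times the volume of the ball. The construction deforms a hierarchy of lattices by discrete contact maps, which makes every return vector rare, and then inserts random Chacon-type spacers in the central direction.
\end{abstract}

\maketitle

\section*{Introduction}

The \textbf{complexity} $p(r)$ of a subshift over a finitely generated group counts the patterns it displays on the ball $B_r$. The complexity is \textbf{linear} when $p(r)\le C\,\#B_r$. Over $\Z$, linear growth is the lowest available to an infinite subshift, and it is the growth of the standard models of aperiodic order.

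Such systems have long been known not to mix. Dekking and Keane \cite{DK} proved this for primitive substitutions, Katok \cite{Ka} for interval exchanges, Ferenczi \cite{Fe} for strictly ergodic subshifts of linear complexity, and Cortez, Durand, Host and Maass \cite{CDHM} for linearly recurrent systems. In higher dimensions, Solomyak \cite{So} proved it for self-affine tilings, and Frank and Sadun \cite{FS} for hierarchical systems over $\Z^d$ and $\R^d$ with boundedly many supertiles and bounded transition matrices. Creutz \cite{Cr1} found the exact cutoff over $\Z$: strong mixing forces $p(r)/r\to\infty$, and every superlinear rate suffices. In \cite{Cr2} he located the threshold for light and partial mixing among rank-one subshifts, and conjectured that even light mixing is incompatible with linear complexity over $\Z$.

These results suggest that linear complexity leaves too little room for mixing. Their proofs also use commutativity, and the discrete Heisenberg group $H$ is the first place where the two explanations can be told apart. Linearly repetitive subshifts over $H$ were constructed by Beckus, Hartnick and Pogorzelski \cite{BHP}, by substitutions along a fixed hierarchy of lattices. Mixing rank-one actions of the Heisenberg group were constructed by Danilenko \cite{Da}, with a number of cuts tending to infinity. We show that the two properties can hold together.

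\subsection*{Main result}

\begin{theorem}\label{main}
There is an infinite subshift $X\subseteq\{0,1\}^H$ over the discrete Heisenberg group which is linearly repetitive and uniquely ergodic, and whose invariant measure is strongly mixing. In particular, $X$ is minimal and
\[
p(r)\le C\,\#B_r\qquad\text{for all } r\ge1 .
\]
\end{theorem}

So the cutoff of \cite{Cr1} and the non-mixing theorems above fail for a torsion-free nilpotent group of step two, even under linear repetitivity. The same example shows that the Heisenberg analogue of the conjecture from \cite{Cr2} is false. To our knowledge it is the first infinite mixing subshift of linear complexity over a group of polynomial growth.

\subsection*{Further directions}

We prove no lower bounds here and make no claim about the conjectures of \cite{Cr2} over $\Z$. We expect that linear growth is the true cutoff for $H$, and that the phenomenon is not special to $H$.

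\begin{conjecture}
Every subshift over $H$ with a nonatomic mixing measure has $\liminf p(r)/\#B_r>0$.
\end{conjecture}

\begin{conjecture}
Every finitely generated nilpotent group which is not virtually abelian has a subshift of linear complexity with a nonatomic mixing measure.
\end{conjecture}

The spacers in our example vary from level to level. We do not know whether a single substitution can produce a mixing subshift over $H$.

\subsection*{Contact deformations and central spacers}

The classical non-mixing argument finds, at each scale, a vector $\gamma$ such that a definite proportion of the sites $u$ see the same large pattern as $\gamma u$. Mixing concerns the displacement $u^{-1}\gamma u$ between these two sites. In an abelian group the displacement does not depend on $u$, and partial rigidity follows. In $H$ it varies with $u$ unless $\gamma$ is central. Central returns are hard to avoid, since any lattice-like arrangement produces them as commutators.

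We remove them by displacing the blocks of each level horizontally, so that nearby blocks on a central line never have the same horizontal position. Such displacements must respect the contact structure of $H$, and they must leave only boundedly many local configurations at every level. We record positions as elements of a Heisenberg group over a polynomial ring and refine them by interpolating an integer-valued potential. The outcome is that every return is polynomially rare (Proposition \ref{rare}). Random central spacers then turn this into mixing.

Several ideas here are borrowed. Lifting a tiling to a larger lattice and rounding there is Kenyon's method \cite{Ke}, and changing dynamics by deforming shapes follows Clark and Sadun \cite{CS}. Contact vector fields are described by potentials as in Kor\'anyi and Reimann \cite{KR}. Separating points by coloured bumps at alternating scales comes from Assouad's embedding theorem \cite{As}. Unit spacers go back to Chacon \cite{Ch} and random spacers to Ornstein \cite{Or}; the latter were used for the Heisenberg group in \cite{Da}. The proof uses none of these results as a black box.

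\subsection*{Organization of the paper}

Section 1 fixes notation. Section 2 builds the deformed hierarchy and proves that its returns are rare. Section 3 adds the spacers and defines $X$. Section 4 proves linear repetitivity and unique ergodicity, and Section 5 proves that the centre acts ergodically. Section 6 proves mixing and completes the proof of Theorem \ref{main}.

\section{Definitions and preliminaries}

For a commutative ring $R$, let $H(R)$ be $R^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
Put $H=H(\Z)$ and write $g=(g_x,g_y,g_z)$. The elements $\ga=(1,0,0)$ and $\gb=(0,1,0)$ generate $H$, and $\gc=(0,0,1)$ generates its centre. We call $h,h'\in H$ \textbf{neighbours} if $h^{-1}h'\in\{\ga^{\pm1},\gb^{\pm1}\}$. On $H(\R)$ set
\[
|g|=\max(|g_x|,|g_y|,|g_z|^{1/2}),\qquad \delta_r(x,y,z)=(rx,ry,r^2z).
\]
Then $|gh|\le|g|+|h|$ and $|g^{-1}|\le2|g|$, and on $H$ this gauge is comparable to the word length. The ball $B_r=\{g\in H:|g|\le r\}$ has $\#B_r\sim8r^4$. The vector fields $D_x=\partial_x$, $D_y=\partial_y+x\partial_z$ and $\partial_z$ are left-invariant.

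For an integer $m\ge2$, each $h\in H$ is uniquely $\delta_m(k)d$ with $k\in H$ and $d$ in
\[
\Dig_m=\{d\in H: -m/2\le d_x,d_y<m/2,\ -m^2/2\le d_z<m^2/2\}.
\]
We call $d$ the \textbf{digit} of $h$ in base $m$.

\begin{definition}
The group $H$ acts on $\{0,1\}^H$ by $(g\omega)(u)=\omega(g^{-1}u)$, and a \textbf{subshift} is a closed invariant set $X$. Its complexity is $p(r)=\#\{\omega|_{B_r}:\omega\in X\}$. It is \textbf{linearly repetitive} if there is $C$ such that, for all $r\ge1$ and $\omega,\omega'\in X$, some $u\in B_{Cr}$ has $(u^{-1}\omega')|_{B_r}=\omega|_{B_r}$. An invariant probability measure $\mu$ is \textbf{mixing} if $\mu(V\cap gW)\to\mu(V)\mu(W)$ as $|g|\to\infty$, for all measurable $V$ and $W$.
\end{definition}

Linear repetitivity implies minimality and $p(r)\le\#B_{Cr}$.

\begin{definition}
The \textbf{mean} of a bounded function on $H$ is the limit of its averages over $hB_r$ as $r\to\infty$, provided that this limit exists uniformly in $h$ and is independent of $h$. The \textbf{density} of a set is the mean of its indicator. Its \textbf{upper density} is the $\limsup$ of the averages over $B_r$. A function is \textbf{periodic} if it is invariant under left multiplication by some $\delta_m(H)$. It is \textbf{regular} if it is bounded and agrees with periodic functions off periodic sets of arbitrarily small density.
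\end{definition}

Regular functions have means.

For $0<\sigma<1/2$, fix a smooth even function $\beta_\sigma$ which equals $1$ on $[0,\frac12-\sigma]$, decreases strictly on $[\frac12-\sigma,\frac12+\sigma]$, vanishes beyond, and satisfies $\sum_{n\in\Z}\beta_\sigma(t-n)=1$. Put $\varphi_\sigma(x,y,z)=\beta_\sigma(x)\beta_\sigma(y)\beta_\sigma(z)$. Summing first over $k_z$ gives
\[
\sum_{k\in H}\varphi_\sigma(k^{-1}u)=1\qquad(u\in H(\R)).
\]
The cube $[-\frac12+\sigma,\frac12-\sigma]^3$, where $\varphi_\sigma=1$, is the \textbf{plateau}.

We will use rules whose output at $h$ depends only on the input at those $k$ with $|k^{-1}\delta_{1/m}h|<1$. Such $k$ have $|k|\le|h|/m+2$. By induction,
\begin{equation}\label{local}
\text{after $n$ steps, the output on $B_{\rho m^n}$ depends only on the input on $B_{\rho+4}$.}
\end{equation}

The parameters $q,L,A,\Omega,\sigma,Q$ will be chosen in this order. The letters $c,C$ denote positive constants. They are absolute until $q,L,A$ are fixed in Proposition \ref{sep}; afterwards they may depend on the parameters already chosen.

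\section{Contact deformations of the lattice}

\subsection{Sections and their interpolation}

Take variables $T,t_0,\dots,t_K$. For a polynomial or a tuple of polynomials, $\|\cdot\|$ is the largest absolute value of a coefficient. For a linear form $f$, the coefficient of $t_\alpha$ is $f^\alpha$. Let $\Lambda$ be the subgroup of $H(\Z[T,t_0,\dots,t_K])$ whose elements $\lambda$ have $\lambda_x,\lambda_y$ linear forms and $\lambda_z$ a quadratic form. Put $\hor\lambda=(\lambda_x,\lambda_y)$.

Setting $T=1$ and every $t_\alpha=0$ defines a homomorphism $\lambda\mapsto\bar\lambda$ onto $H$. It has the right inverse $\iota(x,y,z)=(xT,yT,zT^2)$, and we call its kernel $N$.

\begin{definition}
A \textbf{section} is a map $s:H\to\Lambda$ with $\overline{s(h)}=h$. We write
\[
s(h)=\iota(h)\,\bigl(\xi(h),\ \eta(h),\ \zeta(h)T+\tau(h)\bigr),
\]
where $\xi,\eta,\zeta$ are linear forms and $\tau$ is a quadratic form in the $t_\alpha$. The elements $s(h)^{-1}s(h')$ are the \textbf{increments} of $s$. The \textbf{$\rho$-patch} of $s$ at $k$ is the map $w\mapsto s(k)^{-1}s(kw)$ on $B_\rho$.
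\end{definition}

Put $P_h(u)=\zeta(h)+\xi(h)(u_y-h_y)-\eta(h)(u_x-h_x)$. With unprimed values taken at $h$ and primed values at $h'$, the group law gives
\begin{equation}\label{incr}
s(h)^{-1}s(h')=\iota(h^{-1}h')\Bigl(\xi'-\xi,\ \eta'-\eta,\ \bigl(\zeta'-P_h(h')\bigr)T+\tau'-\tau-\xi(\eta'-\eta)\Bigr).
\end{equation}
Let $[s]_\alpha$ be the supremum, over neighbours $h,h'$, of the absolute values of the $t_\alpha$-coefficients of $\xi'-\xi$, $\eta'-\eta$ and $\zeta'-P_h(h')$. Let $[s]=\max_\alpha[s]_\alpha$, and let $[s]_*$ be the corresponding supremum of $\|\tau'-\tau-\xi(\eta'-\eta)\|$. If $|h^{-1}h'|\le r$ with $r\ge1$, summing along a path of at most $Cr$ steps gives
\begin{equation}\label{growth}
\begin{gathered}
|(\xi'-\xi)^\alpha|+|(\eta'-\eta)^\alpha|\le Cr[s]_\alpha,\qquad |(\zeta'-P_h(h'))^\alpha|\le Cr^2[s]_\alpha,\\
\|\tau'-\tau-\xi(\eta'-\eta)\|\le Cr^2([s]_*+[s]^2).
\end{gathered}
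\end{equation}

In this section $\beta=\beta_{2/5}$ and $\varphi=\varphi_{2/5}$. The \textbf{potential} of $s$ is
\[
F(u)=\sum_{k\in H}\varphi(k^{-1}u)P_k(u).
\]
Since $F-P_k=\sum_{k'}\varphi(k'^{-1}\,\cdot)(P_{k'}-P_k)$, it follows from \eqref{growth} that
\begin{equation}\label{deriv}
\text{$(F-P_k)^\alpha$ and its left-invariant derivatives of order at most $2$ are $O([s]_\alpha)$ where $|k^{-1}u|\le3$.}
\end{equation}

Let $q\ge4$ be an integer and $L\ge100q^2$ an even integer. Put $K=4(4L^2-1)$ and $J=2^{K+1}$. For $j\ge0$ let $m_{0,j}=1$. For $\alpha\ge1$, let $m_{\alpha,j}=2q$ if $(j\bmod J)<2^\alpha$ and $m_{\alpha,j}=q$ otherwise. Let $\Phi_j$ be the substitution $T\mapsto LT$, $t_\alpha\mapsto m_{\alpha,j}t_\alpha$. It is an endomorphism of $\Lambda$ with $\Phi_j\iota=\iota\delta_L$.

Define a new section $I_js$ by the following formulas, where $u=\delta_{1/L}h$ and integer parts are taken coefficientwise:
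\begin{gather*}
\tilde\xi(h)=\lfloor\Phi_jD_yF(u)\rfloor,\qquad \tilde\eta(h)=\lfloor-\Phi_jD_xF(u)\rfloor,\qquad \tilde\zeta(h)=\lfloor L\,\Phi_jF(u)\rfloor,\\
\tilde\tau(h)=\Bigl\lfloor\sum_k\varphi(k^{-1}u)\Bigl(\Phi_j\tau(k)+\Phi_j\xi(k)\cdot\bigl(\tilde\eta(h)-\Phi_j\eta(k)\bigr)\Bigr)\Bigr\rfloor .
\end{gather*}

\begin{lemma}\label{interp}
\leavevmode
\begin{enumerate}
\item[(a)] If $\lambda\in\Lambda$ and $s'(\bar\lambda k)=\lambda s(k)$ for all $k$, then $I_js'(\delta_L(\bar\lambda)h)=\Phi_j(\lambda)\,I_js(h)$ for all $h$.
\item[(b)] If $|d|\le L/10$, then $I_js(\delta_L(k)d)=\Phi_j(s(k))\,\iota(d)$.
\item[(c)] $[I_js]_\alpha\le C(1+q[s]_\alpha/L)$ and $[I_js]_*\le Cq^2[s]_*/L+Cq^2(1+[s])^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $j$.

(a) For $\lambda\in\iota(H)$ this is left-invariance. Let $\lambda=(\xi_0,\eta_0,\zeta_0T+\tau_0)\in N$. Left multiplication by $\lambda$ adds to $\xi(k),\eta(k),\zeta(k),\tau(k)$ the quantities
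\[
\xi_0,\qquad\eta_0,\qquad\zeta_0+\xi_0k_y-\eta_0k_x,\qquad\tau_0+\xi_0\eta(k).
\]
So it adds $\zeta_0+\xi_0u_y-\eta_0u_x$ to every $P_k(u)$, and hence to $F(u)$. The four expressions inside the integer parts then increase by
\[
\Phi\xi_0,\qquad\Phi\eta_0,\qquad L\Phi\zeta_0+h_y\Phi\xi_0-h_x\Phi\eta_0,\qquad\Phi\tau_0+\Phi\xi_0\cdot\tilde\eta(h).
\]
These have integer coefficients, and they are exactly the changes caused by left multiplication by $\Phi(\lambda)$.

(b) By (a) we may assume $k=1$ and $s(1)=1$. On the plateau, $F$ and its derivatives vanish, and only $k=1$ contributes to $\tilde\tau$.

(c) Let $h'=hg$ be a neighbour of $h$, and put $u'=u\,\delta_{1/L}g$. By (a) we may assume $s(1)=1$ and $|u|\le1$. By \eqref{deriv}, $D_xF^\alpha$ and $D_yF^\alpha$ change by $O([s]_\alpha/L)$ between $u$ and $u'$, and
\[
F^\alpha(u')=F^\alpha(u)+L^{-1}\bigl(g_xD_xF^\alpha(u)+g_yD_yF^\alpha(u)\bigr)+O([s]_\alpha/L^2).
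\]
Multiply the first two estimates by $m_\alpha\le2q$ and the third by $Lm_\alpha$. Rounding costs $O(1)$, so the first bound follows.

For the second bound, the weights in $\tilde\tau$ change by $O(1/L)$ between $u$ and $u'$. By \eqref{growth}, the terms they multiply are $O(q^2[s]_*+q^2(1+[s])^2)$. Replacing $\tilde\eta(h)$ by $\tilde\eta(h')$ changes each term by $O(q^2(1+[s])^2)$. The product $\tilde\xi(h)(\tilde\eta(h')-\tilde\eta(h))$ satisfies the same estimate.
\end{proof}

\subsection{The hierarchy}

If $h$ has digit $(x,y,z)$ in base $L$, its \textbf{colour} is $(x\bmod2,\,y\bmod2,\,z)$. The colour $(0,0,0)$ is \textbf{null}. To each non-null colour and each of the two parities, attach two of the variables $t_1,\dots,t_K$, using every variable once.

Let $A\ge1$ be an integer and define $\nu_j:H\to N$ as follows. If $h$ has the null colour, then $\nu_j(h)=1$. Otherwise
\[
\nu_j(h)=(At_\alpha,\ 0,\ At_{\alpha'}T),
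\]
where $t_\alpha,t_{\alpha'}$ are attached to the colour of $h$ and the parity of $j$. There are two exceptions: when the digit is $(2,0,1)$ we add $t_0$ to the first entry, and when it is $(4,0,1)$ we add $t_0$ to the second.

Put $L_0=L^J$ and $\Phi=\Phi_0\cdots\Phi_{J-1}$. Thus $\Phi$ multiplies $T$ by $L_0$ and $t_\alpha$ by $q_\alpha$, where
\[
q_0=1,\qquad q_\alpha=2^{2^\alpha}q^J\quad(\alpha\ge1).
\]

\begin{lemma}\label{hier}
If $L/q^2$ is large enough, there are sections $s_j$, $j\ge0$, with
\[
s_j=(I_js_{j+1})\,\nu_j,\quad s_j(1)=1,\quad s_{j+J}=s_j,\quad [s_j]\le CA,\quad[s_j]_*\le Cq^2A^2 .
\]
Let $s=s_0$ and $S=L_0^n$ with $n\ge1$. If $|w|\le\rho S$, then
\[
s(\delta_S(k)w)=\Phi^n(s(k))\,f,
\]
where $f$ depends only on $n$, $w$ and the $(\rho+4)$-patch of $s$ at $k$. If $|w|\le S/100$, then $f=s(w)$.
\end{lemma}

\begin{proof}
For any section $\tilde s$, the increments of $\tilde s\nu_j$ are $\nu_j(h)^{-1}\tilde s(h)^{-1}\tilde s(h')\nu_j(h')$. Hence $[\tilde s\nu_j]\le[\tilde s]+CA$ and $[\tilde s\nu_j]_*\le[\tilde s]_*+C(A+[\tilde s])^2$. By Lemma \ref{interp}(c), the stated bounds, with suitable absolute constants, are therefore preserved by the recursion when $L/q^2$ is large.

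Start the recursion from $\iota$ at a level $\ell$ and let $\ell\to\infty$. By \eqref{local}, the level $j$ section on $B_{L^{\ell-j}/100}$ depends only on the level $\ell-1$ section on $B_{L/100+4}\subseteq B_{L/10}$. By Lemma \ref{interp}(b), it therefore depends on the level $\ell$ section only through its value at $1$. That value is always $1$, so the sections stabilize on every ball. The limits $s_j$ satisfy the recursion, and they have period $J$ in $j$ because the rules do.

The remaining assertions follow from \eqref{local} and the same plateau argument, after moving $k$ and $s(k)$ to the identity by Lemma \ref{interp}(a). This move does not affect the $\nu_j$, which depend only on digits.
\end{proof}

By \eqref{incr} and \eqref{growth}, $s$ has finitely many $\rho$-patches for each $\rho$. By Lemma \ref{hier}, each of them occurs infinitely often. Lemma \ref{interp}(b) also gives, for one fixed $\alpha\ge1$,
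\begin{equation}\label{three}
\hor\bigl(s(d)^{-1}s(d\gc)\bigr)=(At_\alpha,0),\quad(At_\alpha+t_0,0),\quad(At_\alpha,t_0)\qquad\text{for }d=1,\ \ga^2,\ \ga^4\text{ respectively.}
\end{equation}

\subsection{Returns are rare}

The next proposition says that a long increment is never close to central.

\begin{proposition}\label{sep}
The parameters $q,L,A$ can be chosen so that every increment $\lambda$ of $s$ satisfies $\|\lambda\|\le C(1+\|\hor\lambda\|)^C$.
\end{proposition}

\begin{proof}
Let $\lambda=s(h)^{-1}s(hg)$ and $r=|g|$. By \eqref{growth}, it suffices to bound $\|\hor\lambda\|$ below by a positive power of $r$ when $r$ is large. This is immediate if $\max(|g_x|,|g_y|)\ge r^{1/2}$, so assume otherwise. Choose $\ell$ with $L^{2\ell}/2\le|g_z|<L^{2\ell+2}/2$, and put
\[
u=\delta_{L^{-\ell}}h,\qquad u'=\delta_{L^{-\ell}}(hg),\qquad t=g_z/L^{2\ell}.
\]
Then $|u^{-1}u'|\le L$ and $1/2\le|t|<L^2/2$. Also $u'=u\gc^t(x,y,0)$ with $x,y\to0$ as $r\to\infty$. Write $\xi_j$ and $F_j$ for the first component and the potential of $s_j$.

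\emph{Step 1: reduction to level $\ell$.} Fix $\alpha\ge1$ and let $M_\alpha=\prod_{j<\ell}m_{\alpha,j}\ge q^\ell$. Choose $h_j\in H$ with $h_0=h$ and $|h_j^{-1}\delta_{L^{-j}}h|\le1$. The recursion and \eqref{deriv} give
\[
\xi_j^\alpha(h_j)=m_{\alpha,j}\,D_yF_{j+1}^\alpha(\delta_{1/L}h_j)+O(A)=m_{\alpha,j}\,\xi_{j+1}^\alpha(h_{j+1})+O(qA).
\]
Use the last expression for $j\le\ell-2$ and the middle one for $j=\ell-1$. Since $\delta_{1/L}h_{\ell-1}$ is within $O(1/L)$ of $u$, summing the errors gives
\begin{equation}\label{descend}
\xi_0^\alpha(h)/M_\alpha=D_yF_\ell^\alpha(u)+O(A/q).
\end{equation}
The same holds for $hg$ and $u'$.

\emph{Step 2: the higher levels are negligible.} Write $F_\ell=\tilde F+G$, where $\tilde F$ is the potential of $I_\ell s_{\ell+1}$ and $G$ is the potential of $\iota\nu_\ell$. Suppose $t_\alpha$ is attached to the parity of $\ell$. Then it does not occur in $\nu_{\ell+1}$, so two applications of Lemma \ref{interp}(c) give $[I_\ell s_{\ell+1}]_\alpha\le C(1+q^2A/L^2)$. By \eqref{growth} and \eqref{deriv},
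\begin{equation}\label{higher}
|D_y\tilde F^\alpha(u')-D_y\tilde F^\alpha(u)|\le CL+Cq^2A/L .
\end{equation}

\emph{Step 3: level $\ell$ separates.} Choose integers $k_x,k_y$ within $1/2$ of $u_x,u_y$, and consider the column of lattice points $k=(k_x,k_y,*)$. Near the central line through $u$, no other column with the same two parities contributes to $G$. For each of the $L^2$ colours occurring in this column, let $\psi$ be the sum of $\varphi(k^{-1}\,\cdot)$ over the points of the column with that colour.

On the central line, the vector of these $L^2$ functions is a constant, at least $1/4$, times the probability vector obtained from $(\beta(z-n))_{n\in\Z}$ by summing over residues of $n$ modulo $L^2$. Passing from $u$ to $u\gc^t$ replaces $z$ by $z+t$. The two probability vectors differ by at least an absolute $c>0$ in some entry. Indeed, for $|t|\ge2$ their supports are disjoint. For $1/2\le|t|\le2$ the claim follows by compactness, since $z\mapsto(\beta(z-n))_n$ is injective except on plateaus of length $1/5$.

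Each probability vector has at most two nonzero entries, so the two differ by at least $c/2$ in two entries. One of these belongs to a non-null colour. For the variables attached to that colour and the parity of $\ell$, we have near the line
\[
G^\alpha=A\,(y-k_y)\,\psi,\qquad G^{\alpha'}=A\psi,\qquad\text{so}\qquad D_yG^\alpha-(y-k_y)D_yG^{\alpha'}=A\psi .
\]
On the line, $y-k_y$ is constant and at most $1/2$ in absolute value. So one of $D_yG^\alpha$ and $D_yG^{\alpha'}$, say the first, changes by at least $cA$ between $u$ and $u\gc^t$. By \eqref{deriv}, it changes by $o(1)A$ between $u\gc^t$ and $u'$.

Combining this with \eqref{descend} and \eqref{higher},
\[
|\xi_0^\alpha(hg)-\xi_0^\alpha(h)|\ge M_\alpha A\Bigl(c-\frac Cq-\frac{Cq^2}L-\frac{CL}A-o(1)\Bigr).
\]
Choose $q$, then $L$, then $A$ large. The right side is then at least $q^\ell$ for large $r$, while $r\le L^{\ell+1}$.
\end{proof}

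From now on $q,L,A$ are fixed. The next statement has no abelian counterpart.

\begin{proposition}\label{rare}
There is $\kappa\in(0,1)$ such that, for every $\lambda\in\Lambda$ with $\bar\lambda\ne1$, the set
\[
R_\lambda=\{k\in H: s(k)^{-1}s(k\bar\lambda)=\lambda\}
\]
has upper density at most $C|\bar\lambda|^{-\kappa}$.
\end{proposition}

\begin{proof}
Let $k_0,k\in R_\lambda$ with $|k_0^{-1}k|\le\rho$, where $\rho\ge1$. Put $\mu=s(k_0)^{-1}s(k)$. Then
\[
\lambda^{-1}\mu\lambda=s(k_0\bar\lambda)^{-1}s(k\bar\lambda)
\]
is also an increment. It has the same horizontal part as $\mu$, which is $O(\rho)$. By Proposition \ref{sep}, both $\mu$ and $\lambda^{-1}\mu\lambda$ have norm at most $C\rho^C$. So does the difference of their third coordinates,
\[
W=\mu_x\lambda_y-\lambda_x\mu_y .
\]

Suppose that two such points give $\mu,\mu'$ for which $(\bar\mu_x,\bar\mu_y)$ and $(\bar\mu'_x,\bar\mu'_y)$ are linearly independent. Put $\Delta=\mu_x\mu'_y-\mu'_x\mu_y$. Its $T^2$-coefficient is a nonzero integer, $\|\Delta\|\le C\rho^2$, and
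\[
\Delta\lambda_x=\mu'_xW-\mu_xW',\qquad\Delta\lambda_y=\mu'_yW-\mu_yW' .
\]
Comparing the coefficients of $T^3$, and then those of $T^2t_\alpha$, gives $\|\hor\lambda\|\le C\rho^C$. As $\lambda$ is itself an increment, Proposition \ref{sep} now gives $|\bar\lambda|\le C\rho^C$.

For a small $\kappa$ and large $|\bar\lambda|$, this is impossible when $\rho=|\bar\lambda|^\kappa$. For that $\rho$, the set $R_\lambda\cap k_0B_\rho$ projects into a line of $\Z^2$, so it has at most $C\rho^3$ points. Every ball $hB_{\rho/3}$ therefore contains at most $C\rho^3$ points of $R_\lambda$. Averaging over $h$ bounds the upper density by $C/\rho$.
\end{proof}

\section{Central spacers}

Let $0<\sigma\le1/4$, and let $Q$ be a large power of $L_0$. Everything before Section 6 holds for any such $\sigma$ and all sufficiently large $Q$. Expand $h\in H$ in base $Q$ by
\[
h^{(0)}=h,\qquad h^{(i)}=\delta_Q(h^{(i+1)})\,d_i(h),\qquad d_i(h)\in\Dig_Q .
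\]
Then $h=\delta_{Q^i}(h^{(i)})w$ with $|w|\le Q^i$. The strings $d_0(h),\dots,d_{i-1}(h)$ correspond bijectively to the cosets $\delta_{Q^i}(H)h$. So, with respect to density, the digits are independent and uniform on $\Dig_Q$.

We first set aside finitely many digits, which will ensure linear repetitivity. Let $E_0$ be one more than the largest word length in $B_{14}$. Let $\mathcal P$ be the set of maps $f:B_{14}\to\Z^2\cap[-E_0,E_0]^2$ with $f(1)=0$. For each pair consisting of a $14$-patch of $s$ and an element $f\in\mathcal P$, choose a site $k$ at which $s$ has that patch. Do this so that the sets $kB_{14}$ are disjoint and avoid $1$. They all lie in a ball $B_{\rho_1}$ that does not depend on $Q$. Assume $Q\ge100(\rho_1+42)$, and call the digits in $B_{\rho_1}$ \textbf{reserved}.

\begin{definition}
A \textbf{spacer sequence} is a family of maps $e_i:\Dig_Q\to\Z^2$, $i\ge0$, such that
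\begin{itemize}
\item $e_i(kw)=f(w)$ for each chosen site $k$, its function $f$, and $w\in B_{14}$;
\item $e_i=0$ on the other reserved digits;
\item $e_i(d)\in\{0,1\}^2$ on the unreserved digits.
\end{itemize}
We extend $e_i$ to $H$ through the digit in base $Q$.
\end{definition}

Let $U(y_1,y_2)=(y_1+y_2,y_2)$, and consider the recursion
\begin{equation}\label{vrec}
v_i(h)=\Bigl\lfloor\sum_k\varphi_\sigma(k^{-1}\delta_{1/Q}h)\,Uv_{i+1}(k)\Bigr\rfloor+e_i(h)
\end{equation}
for maps $v_i:H\to\Z^2$. Adding a constant $y\in\Z^2$ to $v_{i+1}$ adds $Uy$ to $v_i$. Moreover,
\begin{equation}\label{vplat}
v_i(\delta_Q(k)d)=Uv_{i+1}(k)+e_i(d)\qquad\text{whenever $\delta_{1/Q}d$ is in the plateau.}
\end{equation}
As in Lemma \ref{hier}, starting from $0$ at level $\ell$ and letting $\ell\to\infty$ gives a solution with $v_i(1)=0$ for all $i$.

Suppose that $v_{i+1}$ changes by at most $1+2E_0$ between neighbours, in each coordinate. For large $Q$, the sum in \eqref{vrec} then changes by less than $1$ between neighbours. So its integer part changes by at most $1$, and $v_i$ changes by at most $1+2E_0$. These two bounds therefore hold at every level.

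The \textbf{$\rho$-patch} of $v_i$ at $k$ is $w\mapsto v_i(kw)-v_i(k)$ on $B_\rho$. Let $v$ be the first coordinate of $v_0$.

\begin{lemma}\label{vlem}
\leavevmode
\begin{enumerate}
\item[(a)] For $i\ge1$ and $|w|\le\rho Q^i$, the difference $v_0(\delta_{Q^i}(k)w)-U^iv_i(k)$ depends only on $i$, $w$ and the $(\rho+4)$-patch of $v_i$ at $k$. It equals $v_0(w)$ if $|w|\le Q^i/100$.
\item[(b)] $|v(hg)-v(h)|\le C\log^2(2+|g|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{local} and \eqref{vplat}, as in Lemma \ref{hier}. For (b), the vectors $v_i(h^{(i)})-Uv_{i+1}(h^{(i+1)})$ are bounded and $U^i$ has norm $O(i+1)$. Hence $v_0(h)=U^iv_i(h^{(i)})+O(i^2)$, and likewise for $hg$. Take the least $i\ge1$ with $Q^i\ge|g|$. Then $(hg)^{(i)}\in h^{(i)}B_4$, so $v_i$ differs by a bounded amount at these two points.
\end{proof}

Let $\Omega$ be a large integer, and let $\ev:\Lambda\to H$ be evaluation at $T=\Omega$, $t_\alpha=1$. Define
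\[
\Psi_0(h)=\ev(s(h)),\qquad\Psi(h)=\Psi_0(h)\,\gc^{v(h)} .
\]
Note that $\Psi_0$ does not involve the spacers. Let $\omega$ be the indicator function of $\Psi(H)$, and let $X$ be its orbit closure.

\begin{lemma}\label{geom}
For large $\Omega$, independent of $\sigma$, $Q$ and the spacers, the following hold.
\begin{enumerate}
\item[(a)] $\frac12\Omega|g|\le|\Psi(h)^{-1}\Psi(hg)|\le2\Omega|g|$, and the same is true of $\Psi_0$.
\item[(b)] For every $u\in H$ there is $h$ with $|\Psi(h)^{-1}u|\le2\Omega$.
\item[(c)] If $E\subseteq H$ has a density, then $\Psi(E)$ has $\Omega^{-4}$ times that density.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{incr}, \eqref{growth} and the bound on $v$ between neighbours,
\[
\Psi(h)^{-1}\Psi(hg)=\delta_\Omega(g)\,w,\qquad|w|\le C\Omega^{1/2}|g|\le\Omega|g|/10,
\]
and likewise for $\Psi_0$. This gives (a).

For (b), choose $h$ minimizing $\rho=|\Psi(h)^{-1}u|$. Write $\Psi(h)^{-1}u=\delta_\Omega(g)d$ with $|d|\le\Omega$, so that $\Omega|g|\le\rho+2\Omega$. Then
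\[
\rho\le|\Psi(hg)^{-1}u|=|w^{-1}d|\le(\rho+2\Omega)/5+\Omega,
\]
which gives $\rho\le2\Omega$.

For (c), we first show that $|\Psi(h)^{-1}\Psi(hg)|=(\Omega+o(1))|g|$ as $|g|\to\infty$, uniformly in $h$. Take $S=L_0^n$ comparable to $|g|^{1/2}$. Write $h\in\delta_S(k)\Dig_S$ and $hg\in\delta_S(k')\Dig_S$, so that $S|k^{-1}k'|=|g|+O(S)$. By Lemma \ref{hier} and \eqref{growth},
\[
\Psi_0(\delta_Sk)^{-1}\Psi_0(\delta_Sk')=\ev\Phi^n\bigl(s(k)^{-1}s(k')\bigr)=\delta_{\Omega S}(k^{-1}k')\,w',
\]
where $|w'|\le C(Sq_K^n)^{1/2}|k^{-1}k'|$. This is $o(|g|)$, because $q_K<L_0$. Moving the two endpoints back to $h$ and $hg$, and inserting the spacers, changes the gauge by $O(S)$. This proves the claim.

With (b), it shows that $\Psi^{-1}(uB_r)$ lies between two concentric balls of radii $(1\pm o(1))r/\Omega$, uniformly in $u$. Since $\Psi$ is injective by (a), part (c) follows.
\end{proof}

By Lemmas \ref{hier} and \ref{vlem}(a), $\Psi(\delta_{Q^i}(k)w)=\Psi(\delta_{Q^i}k)\Psi(w)$ when $i\ge1$ and $|w|\le Q^i/100$. Lemma \ref{geom}(a) then gives
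\begin{equation}\label{core}
\omega\bigl(\Psi(\delta_{Q^i}k)\,u\bigr)=\omega(u)\qquad\text{for all }k\in H\text{ and }|u|\le\Omega Q^i/200 .
\end{equation}

\section{Complexity estimates and unique ergodicity}

The results of this section and the next hold for every spacer sequence.

\begin{proposition}\label{LR}
The subshift $X$ is linearly repetitive.
\end{proposition}

\begin{proof}
Call the pair of $14$-patches of $s$ and $v_i$ at $k$ the \emph{$i$-type} of $k$. By Lemma \ref{hier} and \eqref{vplat}, every $k_0\in B_{\rho_1+28}$ has the same $i$-type as all the points $\delta_Q(k')k_0$, $k'\in H$.

We claim that every $i$-type occurs in $B_{\rho_1+28}$. If some point of $kB_{14}$ has a reserved digit, then $k\in\delta_Q(H)B_{\rho_1+28}$, and the claim follows. Otherwise $e_i$ takes values in $\{0,1\}^2$ on $kB_{14}$. The integer part in \eqref{vrec} changes by at most $1$ between neighbours, so the patch of $v_i$ at $k$ belongs to $\mathcal P$. The $i$-type of $k$ then occurs at one of the chosen sites.

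Given $r\ge1$ and $u\in H$, let $i\ge1$ be least with $r\le\Omega Q^i$. By Lemma \ref{geom}, there is $k$ such that $uB_r\subseteq\Psi(\delta_{Q^i}k)B_{5\Omega Q^i}$. The points of $\Psi(H)$ in this larger ball come from $\delta_{Q^i}(k)B_{10Q^i}$. By Lemmas \ref{hier} and \ref{vlem}(a), the pattern of $\omega$ on the larger ball is determined by the $i$-type of $k$. So the pattern on $uB_r$ recurs within distance $CQ^{i+1}$ of $\Psi(\delta_{Q^{i+1}}k')$, for every $k'$. Every point of $H$ is within distance $CQ^{i+1}$ of such a point, and $Q^{i+1}\le Q^2r$. Hence every pattern of radius $r$ occurs within distance $Cr$ of every point, in $\omega$ and so in every element of $X$.
\end{proof}

\begin{proposition}\label{UE}
Every bounded function of finitely many of the quantities $s(h)^{-1}s(hg)$ and $v(hg)-v(h)$ is a regular function of $h$. The subshift $X$ has a unique invariant probability measure $\mu$, and $\mu\{\omega':\omega'(1)=1\}=\Omega^{-4}$.
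\end{proposition}

\begin{proof}
Suppose that $|d_{i-1}(h)|\le Q/400$. Then $h\in\delta_{Q^i}(H)B_{Q^i/200}$. By Lemmas \ref{hier} and \ref{vlem}(a), the stated quantities with $|g|\le Q^i/200$ then depend only on the coset $\delta_{Q^i}(H)h$. These conditions on the digits are independent for different $i$, and each has the same positive density. So, off a periodic set of arbitrarily small density, one of them holds in a prescribed finite range of large $i$. This proves regularity.

For a cylinder $V\subseteq\{\omega':\omega'(1)=1\}$, the set
\[
E_V=\{h:\Psi(h)^{-1}\omega\in V\}
\]
is therefore regular. By Lemma \ref{geom}(c), the set $\{u:u^{-1}\omega\in V\}=\Psi(E_V)$ has a density. By Lemma \ref{geom}(b), every clopen subset of $X$ is a finite disjoint union of translates of such cylinders. Thus all patterns have uniform frequencies in $\omega$, which gives unique ergodicity. Taking $E_V=H$ gives the last assertion.
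\end{proof}

\section{Ergodicity of the centre}

For a continuous function $\Theta$ on $X$, abbreviate $\Theta(u^{-1}\omega)$ to $\Theta(u)$. If $\Theta\ge0$ depends only on the coordinates in $B_r$, then
\begin{equation}\label{avg}
\avg_{w\in B_r}\Theta(w)\le C\int\Theta\,d\mu,
\end{equation}
with $C$ independent of $r$ and $\Theta$. Indeed, by linear repetitivity there are disjoint balls $uB_r$, covering a proportion at least $c$ of $H$, such that the pattern of $\omega$ on $uB_{2r}$ is the same as on $B_{2r}$.

\begin{proposition}\label{erg}
The element $\gc$ acts ergodically on $(X,\mu)$.
\end{proposition}

\begin{proof}
Let $f$ be the indicator of a $\gc$-invariant set. Given $\varepsilon>0$, choose a locally constant $F:X\to[0,1]$ with $\|F-f\|_1<\varepsilon$. For large $i$, put
\[
r=\Omega Q^i/200,\qquad M=\lfloor r^{3/2}\rfloor,\qquad G=\frac1M\sum_{t=0}^{M-1}F\circ\gc^t .
\]
Then $G$ depends on the coordinates in a ball of radius $o(r)$, and $\|G-f\|_1<\varepsilon$. In particular, $\|G-G\circ\gc^t\|_1<2\varepsilon$ for every $t$.

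Write $u_k=\Psi(\delta_{Q^i}k)$ and $Q^i=L_0^n$. By \eqref{three}, for $d=1,\ga^2,\ga^4$ we have $u_{d\gc}=u_d\,\gamma_d\,\gc^{t_d}$, where $t_d=O(r^2)$ and
\[
\gamma_1=(Aq_\alpha^n,0,0),\qquad\gamma_{\ga^2}=\ga\gamma_1,\qquad\gamma_{\ga^4}=\gb\gamma_1 .
\]
These three elements have gauge $o(r)$. For $w\in B_{r/2}$, \eqref{core} gives
\[
G(u_{d\gc}w)=G(w),\qquad G(u_{d\gc}w\gc^{-t_d})=G(u_d\gamma_dw)=G(\gamma_dw).
\]
Apply \eqref{avg} to $|G-G\circ\gc^{t_d}|$, on a ball of radius $O(r)$ containing $u_{d\gc}B_{r/2}$. This yields
\[
\avg_{w\in B_{r/2}}|G(w)-G(\gamma_dw)|\le C\varepsilon .
\]
Comparing the three values of $d$, we obtain for $g\in\{\ga,\gb\}$
\[
\avg_{w\in B_{r/4}}|G(w)-G(gw)|\le C\varepsilon .
\]
Now $gw=wg\gc^t$ with $|t|\le r$, so $|G(gw)-G(wg)|\le2r/M\to0$. Also $\|G-F\|_1<2\varepsilon$, so \eqref{avg} lets us replace $G$ by $F$. Hence
\[
\avg_{w\in B_{r/4}}|F(w)-F(wg)|\le C\varepsilon+o(1).
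\]
Letting $i\to\infty$ gives $\|F-F\circ g^{-1}\|_1\le C\varepsilon$. As $\varepsilon$ was arbitrary, $f$ is invariant under $\ga$ and $\gb$. It is therefore constant, since $\mu$ is ergodic.
\end{proof}

\section{Mixing at linear complexity}

Put
\[
\gamma=\frac{\log2}{16\log L_0},\qquad\varepsilon_0=\frac{\kappa\gamma}{32},
\]
and fix $\sigma$ with $(8\sigma)^{\varepsilon_0}\le1/4$. We will impose finitely many lower bounds on $Q$, all in terms of the parameters fixed so far.

Throughout this section $g\in H$ is large, and $n=n(g)$ is the largest integer with $Q^n\le|g|^{1-\gamma}$. Call $h$ \textbf{paired} if $\Psi_0(h)g=\Psi_0(h^g)$ for some $h^g\in H$. This $h^g$ is unique and does not depend on the spacers.

\subsection{Paired points have different digits}

\begin{lemma}\label{cosets}
Let $S=Q^n$. For any $w,w'\in\Dig_S$, the set of $k$ for which $h=\delta_S(k)w$ is paired and $h^g\in\delta_S(H)w'$ has upper density at most $C|g|^{-\kappa\gamma}$.
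\end{lemma}

\begin{proof}
Write $S=L_0^m$, $h^g=\delta_S(k')w'$ and $\lambda=s(k)^{-1}s(k')$. By Lemma \ref{hier},
\[
\Psi_0(h)=\ev\Phi^m(s(k))\,f,\qquad\Psi_0(h^g)=\ev\Phi^m(s(k'))\,f',
\]
where $f,f'\in H$ are determined by $w,w'$ and two $5$-patches of $s$. So $\ev\Phi^m(\lambda)=fgf'^{-1}$ takes at most $C$ values.

By Lemma \ref{geom}(a), $|\bar\lambda|$ is comparable to $|g|/S$. Hence $|\bar\lambda|\ge c|g|^\gamma$, and by \eqref{growth},
\[
\|\lambda\|\le C|g|^{4\gamma}\le CS^{8\gamma}=C\,2^{m/2}.
\]

The map $\Phi$ multiplies the monomials of degree two by the numbers $1$, $q_\alpha$, $q_\alpha q_{\alpha'}$, $L_0$, $L_0q_\alpha$ and $L_0^2$, where $\alpha,\alpha'\ge1$. Different monomials have multipliers whose ratio is at least $2$, because $L\ge100q^2$ and $2^\alpha+2^{\alpha'}$ determines $\{\alpha,\alpha'\}$. So the values of distinct monomials under $\ev\Phi^m$ have ratio at least $2^m$. The same holds in degree one. It follows that, for large $g$, the map $\ev\Phi^m$ is injective on elements of norm at most $C\,2^{m/2}$.

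Thus $\lambda$ takes at most $C$ values. Since $k\in R_\lambda$, Proposition \ref{rare} completes the proof.
\end{proof}

For a digit $d\in\Dig_Q$, let $\mathcal N(d)$ be the set of digits of the points of $dB_5$. Call $d$ \textbf{inner} if $\delta_{1/Q}(dB_5)$ lies in the plateau of $\varphi_\sigma$. For large $Q$, the digits which are reserved or not inner form a proportion at most $8\sigma$ of $\Dig_Q$.

\begin{lemma}\label{influence}
Let $i\ge1$. Change the single value $e_i(d)$ by $(y_1,y_2)$, keeping all other values fixed.
\begin{enumerate}
\item[(a)] If $d\notin\mathcal N(d_i(h))$, then $v(h)$ does not change.
\item[(b)] If $d=d_i(h)$ and $d_{i-1}(h)$ is inner, then $v(h)$ changes by $y_1+iy_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $v_j$ with $j>i$ do not change, and $v_i$ changes only at points with digit $d$. By \eqref{local}, $v_0(h)$ depends on $v_i$ only through its values on $h^{(i)}B_5$. This gives (a).

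Likewise, $v_0(h)$ depends on $v_{i-1}$ only through its values on $h^{(i-1)}B_5$. In case (b), \eqref{vplat} shows that these values all change by $U(y_1,y_2)$. So $v_0(h)$ changes by $U^i(y_1,y_2)$, whose first coordinate is $y_1+iy_2$.
\end{proof}

\begin{definition}
A level $i$ with $1\le i<n$ is \textbf{good} for a paired point $h$ if $d_{i-1}(h)$ is inner, $d_i(h)$ is unreserved, and $d_i(h)\notin\mathcal N(d_i(h^g))$. Let $\mathcal G_g$ be the set of paired points with at least $\varepsilon_0n$ good levels.
\end{definition}

The set $\mathcal G_g$ does not depend on the spacers, and it is regular by Proposition \ref{UE}.

\begin{lemma}\label{good}
For large $Q$, the paired points outside $\mathcal G_g$ have density at most $C2^{-n}$.
\end{lemma}

\begin{proof}
The points $h$ for which more than $\varepsilon_0n$ of the first $n$ digits are reserved or not inner have density at most $2^n(8\sigma)^{\varepsilon_0n}\le2^{-n}$.

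Next consider the paired $h$ for which $d_i(h)\notin\mathcal N(d_i(h^g))$ at no more than $4\varepsilon_0n$ levels $i<n$. A given digit lies in $\mathcal N(d')$ for at most $\#B_{10}$ digits $d'$. So, given the first $n$ digits of $h$, there are at most $(2\,\#B_{10})^nQ^{16\varepsilon_0n}$ possibilities for those of $h^g$. Since $|g|\ge Q^n$, Lemma \ref{cosets} bounds the density of these $h$ by
\[
C\,(2\,\#B_{10})^nQ^{16\varepsilon_0n-\kappa\gamma n}=C\bigl(2\,\#B_{10}\,Q^{-\kappa\gamma/2}\bigr)^n\le C2^{-n}.
\]

Every other paired point has at least $4\varepsilon_0n-2\varepsilon_0n-1\ge\varepsilon_0n$ good levels.
\end{proof}

\subsection{Random spacers}

Choose the values $e_i(d)$ at unreserved digits independently and uniformly from $\{0,1\}^2$. Write $\ee(\theta)=e^{2\pi\sqrt{-1}\,\theta}$, and let $\|\theta\|$ be the distance from $\theta\in\R/\Z$ to $0$. For periodic sets $E,E'\subseteq H$, let $Z(g,\theta)$ be the mean of the regular function
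\[
h\longmapsto\mathbf 1\bigl[h\in E,\ h\text{ is paired},\ h^g\in E'\bigr]\ \ee\bigl(\theta(v(h^g)-v(h))\bigr).
\]

\begin{proposition}\label{twist}
If $Q$ is large enough, there is $c_0>0$ such that, almost surely, for all periodic $E,E'$ and all $\theta_0>0$,
\[
\int_{\|\theta\|\ge\theta_0}|Z(g,\theta)|\,d\theta=O(|g|^{-c_0})\qquad\text{as }|g|\to\infty .
\]
\end{proposition}

\begin{proof}
By countability we may fix $E$, $E'$ and $\theta_0$. Let $Z'$ be defined like $Z$, with the further condition $h\in\mathcal G_g$. By Lemma \ref{good}, $|Z-Z'|\le C2^{-n}$. We bound the $2Q$-th moment of $Z'(g,\theta)$ for $\|\theta\|\ge\theta_0$.

Call a level $i$ \emph{active} if $\max(\|\theta\|,\|i\theta\|)\ge\varepsilon_0/8$. If $\|\theta\|\ge\varepsilon_0/8$, every level is active. Otherwise the points $i\theta$, $i<n$, make at most $n\|\theta\|+2$ turns round the circle, with at most $3\varepsilon_0/(8\|\theta\|)$ inactive levels in each turn. So, for large $n$ and uniformly in $\|\theta\|\ge\theta_0$, at most $\varepsilon_0n/2$ levels $i<n$ are inactive.

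Choose $h_1,\dots,h_{2Q}$ independently and uniformly from $B_r$. Expanding the moment and using bounded convergence, $\mathbb E|Z'|^{2Q}$ is at most the $\limsup$, as $r\to\infty$, of the average over these tuples of
\begin{equation}\label{tuple}
\mathbf 1\bigl[h_1,\dots,h_{2Q}\in\mathcal G_g\bigr]\ \Bigl|\mathbb E\,\ee\Bigl(\theta\sum_{a=1}^{2Q}(-1)^a\bigl(v(h_a^g)-v(h_a)\bigr)\Bigr)\Bigr| .
\end{equation}
Here $\mathbb E$ is the expectation over the spacers.

For $b\ne a$, say that $a$ \emph{meets} $b$ at level $i<n$ if $d_i(h_a)\in\mathcal N(d_i(h_b))$, or if $h_b$ is paired and $d_i(h_a)\in\mathcal N(d_i(h_b^g))$. Call $(a,i)$ \emph{private} if $i$ is active, $i$ is good for $h_a$, and $a$ meets no other index at level $i$.

Distinct private pairs give distinct random variables $e_i(d_i(h_a))$. By Lemma \ref{influence}, each of these variables $(y_1,y_2)$ contributes exactly $\pm(y_1+iy_2)$ to the sum in \eqref{tuple}, whatever the values of all the others. Integrating it out gives a factor of modulus $|\cos\pi\theta\,\cos\pi i\theta|\le\cos(\pi\varepsilon_0/8)$. So \eqref{tuple} is at most $\cos(\pi\varepsilon_0/8)$ raised to the number of private pairs.

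Call $a$ \emph{crowded} if it meets other indices at $\varepsilon_0n/4$ or more levels. An uncrowded $a$ with $h_a\in\mathcal G_g$ belongs to at least $\varepsilon_0n/4$ private pairs. So if fewer than $Q$ indices are crowded, \eqref{tuple} is at most $\cos(\pi\varepsilon_0/8)^{\varepsilon_0nQ/4}$.

Suppose instead that at least $Q$ indices are crowded. Then either at least $Q/2$ indices meet smaller indices at $\varepsilon_0n/8$ or more levels, or the same holds with larger indices. For large $r$, each string of $n$ digits has probability at most $2Q^{-4n}$. Given $h_1,\dots,h_{a-1}$, the probability that $a$ meets smaller indices at $\varepsilon_0n/8$ or more levels is therefore at most
\[
2\cdot2^n\bigl(4Q\,\#B_5/Q^4\bigr)^{\varepsilon_0n/8}\le2^{-n},
\]
provided that $Q$ is large. Exposing the points in increasing order, and then in decreasing order, we find that $Q$ or more indices are crowded with probability at most $2\cdot4^Q\,2^{-nQ/2}$.

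Altogether, for large $n$,
\[
\mathbb E|Z'(g,\theta)|^{2Q}\le e^{-2c_1Qn},
\]
where $c_1>0$ depends only on $\varepsilon_0$. At most $CQ^{8n}$ elements $g$ have $n(g)=n$. Choose $Q$ so large that $e^{c_1Q}\ge2Q^8$. Then
\[
\sum_ge^{c_1Qn(g)}\int_{\|\theta\|\ge\theta_0}|Z'(g,\theta)|^{2Q}\,d\theta
\]
has finite expectation, so it is almost surely finite. By H\"older's inequality, the integral of $|Z'|$ over $\|\theta\|\ge\theta_0$ is almost surely $O(e^{-c_1n/2})$. Since $n$ is comparable to $\log|g|$, the proposition follows.
\end{proof}

Fix $Q$ and a spacer sequence for which Proposition \ref{twist} holds.

\subsection{From twisted means to mixing}

\begin{proposition}\label{band}
Let $\psi$ be a smooth function on $\R/\Z$ which vanishes near $0$, and put $f_t=\int\psi(\theta)\ee(t\theta)\,d\theta$. For all measurable $V,W\subseteq X$,
\[
\sum_{t\in\Z}f_t\,\mu(V\cap g\gc^tW)\longrightarrow0\qquad\text{as }|g|\to\infty .
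\]
\end{proposition}

\begin{proof}
The sequence $f_t$ decays rapidly, and $\mu(uV\cap g\gc^tu'W)=\mu(V\cap u^{-1}gu'\gc^tW)$. So we may assume that $V$ and $W$ are cylinders contained in $\{\omega':\omega'(1)=1\}$. In the notation of Proposition \ref{UE}, $\Omega^4\mu(V\cap gW)$ is then the density of $\{h\in E_V:\Psi(h)g\in\Psi(E_W)\}$.

Replace the regular sets $E_V,E_W$ by close periodic approximations $E,E'$. By Lemma \ref{geom}(c), the resulting error is small uniformly in $g$. It therefore suffices to show that $\sum_tf_t\Cor(g\gc^t)\to0$, where $\Cor(g)$ is the density of $\{h\in E:\Psi(h)g\in\Psi(E')\}$.

Let $\varrho(g,l)$ be the density of the $h\in E$ which are paired for $g$ and satisfy $h^g\in E'$ and $v(h^g)-v(h)=l$. Then
\[
Z(g,\theta)=\sum_l\varrho(g,l)\,\ee(l\theta),\qquad\sum_l\varrho(g,l)\le1 .
\]
The equation $\Psi(h)g=\Psi(h')$ is equivalent to $\Psi_0(h)g\gc^{-l}=\Psi_0(h')$ with $l=v(h')-v(h)$. Hence
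\[
\Cor(g)=\sum_l\varrho(g\gc^{-l},l).
\]
By Lemmas \ref{vlem}(b) and \ref{geom}(a), only terms with $|l|\le C\log^2|g|$ occur in this sum.

Put $\ell=\log|g|$ and substitute $j=t-l$. For large $g$,
\[
\sum_{|t|\le\ell}f_t\Cor(g\gc^t)=\sum_{|j|\le\ell^3}\ \sum_{l:\,|j+l|\le\ell}f_{j+l}\,\varrho(g\gc^j,l).
\]
Removing the restriction $|t|\le\ell$ on the left changes that side by $o(1)$. Removing the restriction $|j+l|\le\ell$ on the right changes that side by at most $(2\ell^3+1)\sup_{|t|>\ell}|f_t|=o(1)$. Thus
\[
\sum_tf_t\Cor(g\gc^t)=\sum_{|j|\le\ell^3}\int\psi(\theta)\,\ee(j\theta)\,Z(g\gc^j,\theta)\,d\theta+o(1).
\]
By Proposition \ref{twist}, the sum on the right is $O(\ell^3|g|^{-c_0})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The subshift $X$ is linearly repetitive by Proposition \ref{LR} and uniquely ergodic by Proposition \ref{UE}.

Let $V,W\subseteq X$ be measurable and let $\varepsilon>0$. Take a smooth even function $\psi:\R/\Z\to[0,1]$ which vanishes near $0$ and equals $1$ outside a small neighbourhood of $0$. By Proposition \ref{erg}, the spectral measure of $\mathbf 1_W-\mu(W)$ for $\gc$ has no atom at $0$. If the neighbourhood is small enough, the spectral theorem therefore gives
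\[
\Bigl\|\mathbf 1_W-\mu(W)-\sum_tf_t\,\mathbf 1_{\gc^tW}\Bigr\|_2<\varepsilon .
\]
Translating by $g$ and integrating over $V$, we obtain
\[
\Bigl|\mu(V\cap gW)-\mu(V)\mu(W)-\sum_tf_t\,\mu(V\cap g\gc^tW)\Bigr|<\varepsilon\qquad\text{for every }g\in H .
\]
By Proposition \ref{band}, $\limsup_{|g|\to\infty}|\mu(V\cap gW)-\mu(V)\mu(W)|\le\varepsilon$. Hence $\mu$ is mixing.

Finally, $X$ has a cylinder of measure $\Omega^{-4}\in(0,1)$. A mixing action of an infinite group on a finite space has no such set, so $X$ is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} P.~Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{BHP} S.~Beckus, T.~Hartnick and F.~Pogorzelski, \emph{Symbolic substitution systems beyond abelian groups}, arXiv:2109.15210.

\bibitem{Ch} R.~V.~Chacon, \emph{Weakly mixing transformations which are not strongly mixing}, Proc. Amer. Math. Soc. \textbf{22} (1969), 559--562.

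\bibitem{CS} A.~Clark and L.~Sadun, \emph{When shape matters: deformations of tiling spaces}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 69--86.

\bibitem{CDHM} M.~I.~Cortez, F.~Durand, B.~Host and A.~Maass, \emph{Continuous and measurable eigenfunctions of linearly recurrent dynamical Cantor systems}, J. London Math. Soc. \textbf{67} (2003), 790--804.

\bibitem{Cr1} D.~Creutz, \emph{Measure-theoretically mixing subshifts of minimal word complexity}, arXiv:2206.10047.

\bibitem{Cr2} D.~Creutz, \emph{Word complexity cutoffs for mixing properties of subshifts}, arXiv:2611.19805.

\bibitem{Da} A.~I.~Danilenko, \emph{Mixing actions of Heisenberg group}, arXiv:1112.5248.

\bibitem{DK} F.~M.~Dekking and M.~Keane, \emph{Mixing properties of substitutions}, Z. Wahrsch. Verw. Gebiete \textbf{42} (1978), 23--33.

\bibitem{Fe} S.~Ferenczi, \emph{Rank and symbolic complexity}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 663--682.

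\bibitem{FS} N.~P.~Frank and L.~Sadun, \emph{Fusion: a general framework for hierarchical tilings of $\R^d$}, Geom. Dedicata \textbf{171} (2014), 149--186.

\bibitem{Ka} A.~Katok, \emph{Interval exchange transformations and some special flows are not mixing}, Israel J. Math. \textbf{35} (1980), 301--310.

\bibitem{Ke} R.~Kenyon, \emph{The construction of self-similar tilings}, Geom. Funct. Anal. \textbf{6} (1996), 471--488.

\bibitem{KR} A.~Kor\'anyi and H.~M.~Reimann, \emph{Quasiconformal mappings on the Heisenberg group}, Invent. Math. \textbf{80} (1985), 309--338.

\bibitem{Or} D.~S.~Ornstein, \emph{On the root problem in ergodic theory}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~II, Univ. California Press, 1972, 347--356.

\bibitem{So} B.~Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 695--738.

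\end{thebibliography}

\end{document}
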